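\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\vy}{\vec{\mathbf{y}}}
\newcommand{\twoup}[2]{2^{\uparrow #1}(#2)}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Nx}{\mathit{Next}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\Neq}{\mathit{Neq}}
\newcommand{\Up}{\mathit{Up}}
\newcommand{\NUp}{\mathit{NUp}}
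\newcommand{\Num}{\mathit{Num}}
\newcommand{\Max}{\mathit{Max}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\tm}{\mathrm{time}}

\begin{document}

\title{Deciding First-Order Satisfiability by Separation of Variables:\\ The Exact Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Separated Fragment of Sturm, Voigt, and Weidenbach is decidable because certain pairs of variables never share an atom. We determine how far restrictions of this kind can be relaxed. A \emph{pattern} consists of a quantifier prefix and a graph listing the pairs of variables that may share an atom. For first-order logic with equality and constants we classify all patterns by a polynomial-time criterion. If a pattern meets the criterion, its satisfiable sentences have finite models of computably bounded size. Otherwise, both satisfiability and finite satisfiability are undecidable. Hence there is a unique largest decidable fragment defined by separation conditions. One of the lower bounds shows that $\forall\forall\exists$ sentences with equality and constants remain undecidable when the two universal variables are separated. For logic without equality we obtain the corresponding classification for all prefixes in $\exists^*\forall^*\exists^*$.
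\end{abstract}

\section{Introduction}

The classical decision problem asks which syntactic restrictions make first-order satisfiability decidable. For restrictions on the quantifier prefix the answer is known \cite{BGG}. With equality and without non-constant function symbols, the maximal decidable prefix classes are the Bernays--Sch\"onfinkel--Ramsey (BSR) Fragment $\exists^*\forall^*$ and the Ackermann Fragment $\exists^*\forall\exists^*$. The last open case, $\forall\forall\exists$, was proved undecidable by Goldfarb \cite{Goldfarb84}.

Sturm, Voigt, and Weidenbach \cite{SVW} showed that arbitrary prefixes can be allowed if some variables are \emph{separated}, that is, never occur in a common atom. Their main theorem is the decidability of the \emph{Separated Fragment (SF)}, in which the universal variables are separated from all existential variables behind the initial block. They suggested that this condition could be weakened. Voigt \cite{Voigt17b,Voigt19} confirmed this with several further decidable fragments, among them the generalized BSR Fragment (GBSR) and separated versions of the Ackermann and two-variable fragments. These results give sufficient conditions for decidability.

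In the present paper we give a condition that is necessary and sufficient. We consider every quantifier prefix together with every choice of the pairs of variables that are to be separated, and call such a choice a \emph{pattern}. Our contributions are as follows.
\begin{enumerate}[label=(\roman*)]
\item We define \emph{admissible} patterns and prove that, with equality and constants, the sentences of a pattern form a decidable class if and only if the pattern is admissible (Theorem~\ref{thm:main}). The same criterion governs finite satisfiability and the finite model property.
\item The sentences with admissible patterns form the largest decidable fragment that can be defined by prefixes and separation conditions (Corollary~\ref{cor:largest}). It properly contains SF, GBSR, the Ackermann Fragment, and the prenex forms of two-variable sentences.
\item Satisfiability of sentences $\forall x\forall x'\exists y.\,\psi$ with equality and constants is undecidable even if $x$ and $x'$ are separated (Proposition~\ref{prop:star}).
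\item Without equality the boundary lies elsewhere. We locate it for all patterns with a prefix in $\exists^*\forall^*\exists^*$ (Theorem~\ref{thm:noeq}).
\end{enumerate}
Section~\ref{sec:related} compares these results with earlier work and states what remains open.

\section{Preliminaries}

We use first-order logic with the equality predicate $\approx$. Signatures are finite and consist of constant symbols and predicate symbols of any arity, including zero. As in the definition of SF, there are no non-constant function symbols. The variables of a prefix are ordered by position, and $v<w$ means that $v$ is quantified before $w$. A \emph{block} is a maximal run of equal quantifiers. We often read a prenex sentence as a game in which a universal and an existential player choose values in the order of the prefix. The \emph{type} of a tuple of elements is the set of atoms it satisfies, including equations and atoms with constants. We write $\len(\varphi)$ for the length of $\varphi$, and we put $\twoup{0}{m}:=m$ and $\twoup{k+1}{m}:=2^{\twoup{k}{m}}$.

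We call a class of sentences \emph{strongly undecidable} if its finitely satisfiable members and its unsatisfiable members are recursively inseparable. Then satisfiability and finite satisfiability are both undecidable. In particular, the class lacks the finite model property.

Our lower bounds start from two standard facts. A \emph{domino system} is a finite set of tiles with binary relations $H$ and $V$. A \emph{tiling} of $\N^2$ or $\Z_m^2$ is a map $\tau$ into the tiles with $(\tau(i,j),\tau(i+1,j))\in H$ and $(\tau(i,j),\tau(i,j+1))\in V$ for all $i,j$.

\begin{lemma}[\cite{GK}, see \cite{BGG}]\label{lem:domino}
The domino systems that tile some $\Z_m^2$ and those that do not tile $\N^2$ are recursively inseparable.
\end{lemma}

\begin{lemma}[cf.\ \cite{Minsky}]\label{lem:machine}
Consider deterministic two-counter machines with an accepting and a rejecting halting state, started with both counters zero. The machines that accept and those that reject are recursively inseparable.
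\end{lemma}

\section{Patterns and the Shifting of Quantifier Blocks}

\begin{definition}[Pattern]
A \emph{pattern} $\Pi$ consists of a quantifier prefix and an undirected graph $G$ on the variables of this prefix. The class $\FO(\Pi)$ consists of all prenex sentences with this prefix in which any two distinct variables that share an atom are adjacent in $G$.
\end{definition}

Every prenex sentence has its \emph{own pattern}, whose edges are exactly the pairs that share an atom.

Fix a pattern. For a variable $v$ let $K(v)$ be the connected component of $v$ in the subgraph induced by $\{w\mid w\ge v\}$. Let $N(v)$ be the set of variables outside $K(v)$ that have a neighbor in $K(v)$. All members of $N(v)$ precede $v$. The last of them is the \emph{parent} of $v$, and $v$ is a \emph{root} if $N(v)=\emptyset$. This defines the usual elimination forest of $G$.

\begin{lemma}\label{lem:forest}
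$K(v)$ consists of $v$ and its descendants, and $N(v)$ consists of ancestors of $v$.
\end{lemma}
\begin{proof}
If $p$ is the parent of $v$, then $K(v)\subseteq K(p)$ and $N(v)\setminus\{p\}\subseteq N(p)$. By induction, descendants of $v$ lie in $K(v)$ and members of $N(v)$ are ancestors. Conversely, let $w\in K(v)\setminus\{v\}$. Then $K(w)$ is a proper subset of the connected set $K(v)$, so $N(w)$ meets $K(v)$. The parent of $w$ is therefore at least $v$, and being adjacent to $K(w)$ it lies in $K(v)$. Iterating this step, we reach $v$.
\end{proof}

We now shift quantifiers inwards by alternating between disjunctive and conjunctive normal forms, as in \cite{SVW}. The forest describes the outcome. Call $v$ \emph{principal} if it has no parent within its own block. For principal $v$ let $B(v)$ be the set of members of $K(v)$ in that block. These sets partition the variables. A \emph{$v$-formula} has the form
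\[
\exists B(v).\,\theta_1\wedge\dots\wedge\theta_r \qquad\text{or}\qquad \forall B(v).\,\theta_1\vee\dots\vee\theta_r ,
\]
according to the quantifier of $v$. Each $\theta_i$ is either a literal that respects $G$ and whose last variable is in $B(v)$, or a $w$-formula for a principal $w\notin B(v)$ whose parent is in $B(v)$. By induction and Lemma~\ref{lem:forest}, the free variables of a $v$-formula lie in $N(v)$.

\begin{lemma}\label{lem:shift}
Every $\varphi\in\FO(\Pi)$ with $k$ blocks can be effectively transformed into an equivalent $\wedge$-$\vee$-combination of ground literals and $v$-formulas for roots $v$. Its length is at most $\twoup{k}{O(\len(\varphi))}$.
\end{lemma}
\begin{proof}
We put the matrix into negation normal form and process the blocks from the inside out. At every stage, the formula behind the unprocessed blocks is a $\wedge$-$\vee$-combination of \emph{units}. A unit is a literal over unprocessed variables, or a $w$-formula for a processed $w$ that has no processed parent. Its \emph{anchor} is the last variable of the literal or the parent of $w$, if there is one. By Lemma~\ref{lem:forest}, every free variable of a unit is its anchor or an ancestor of its anchor.

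Suppose the innermost unprocessed block is $\exists W$. We form a disjunction of conjunctions of units and distribute $\exists W$ over the disjunction. A unit anchored in $B(v)\subseteq W$ has no free variable in $W\setminus B(v)$, and a unit not anchored in $W$ has none in $W$. Hence, in each conjunction, $\exists W$ splits into quantifiers $\exists B(v)$, each binding just the units anchored in $B(v)$. This yields $v$-formulas. Universal blocks are treated dually. Each block costs one exponential.
\end{proof}

\section{The Admissible Fragment of First-Order Logic}

An existential variable is \emph{dependent} if it has a universal ancestor, and \emph{leading} otherwise. Ancestors of leading variables are leading. The \emph{interface} $I(v)$ of a variable $v$ is the set of non-leading members of $N(v)$. If $I(v)$ is nonempty, its last member is the parent of $v$.

\begin{definition}[Admissible pattern]\label{def:adm}
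A pattern is \emph{admissible} if it satisfies (A) or all of (B1)--(B3).
\begin{enumerate}[leftmargin=3.2em]
\item[(A)] No variable is dependent.
\item[(B1)] If $v$ is existential and $|I(v)|\ge2$, then the parent of $v$ is existential.
\item[(B2)] If $v$ is universal and $|I(v)|\ge2$, then the parent of $v$ lies in the same block as $v$.
\item[(B3)] On every cycle of $G$ without leading variables, the last variable is existential.
\end{enumerate}
The \emph{Admissible Fragment} is the union of the classes $\FO(\Pi)$ over all admissible $\Pi$.
\end{definition}

These conditions can be checked in polynomial time. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\Pi$ be a pattern with $k$ blocks.
\begin{enumerate}[label=(\alph*)]
\item If $\Pi$ is admissible, every satisfiable $\varphi\in\FO(\Pi)$ has a model with at most $\twoup{k+c}{\len(\varphi)}$ elements, for an absolute constant $c$. Hence satisfiability is decidable for the whole Admissible Fragment.
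\item If $\Pi$ is not admissible, $\FO(\Pi)$ is strongly undecidable, even with only unary and binary predicate symbols and two constants.
\end{enumerate}
\end{theorem}

We prove (a) in Section~\ref{sec:small} and (b) in Sections~\ref{sec:obstr} and~\ref{sec:undec}. No elementary bound is possible in (a), because satisfiability is already non-elementary for SF \cite{Voigt17a}.

\begin{corollary}\label{cor:largest}
A union of classes $\FO(\Pi)$ has a decidable satisfiability problem if and only if it is contained in the Admissible Fragment. A sentence belongs to this fragment if and only if its own pattern is admissible.
\end{corollary}
\begin{proof}
A union that is not contained in the fragment includes $\FO(\Pi)$ for a non-admissible $\Pi$. If $\varphi\in\FO(\Pi)$ with $\Pi$ admissible, the own pattern of $\varphi$ defines a subclass of $\FO(\Pi)$. This subclass is decidable, so that pattern is admissible by (b).
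\end{proof}

Part (b) needs only binary atoms. The classification therefore stays the same if $G$ is replaced by an arbitrary family of permitted sets of variables that is closed under subsets.

\begin{example}
Condition (A) says that no existential variable is adjacent to a connected set of universal variables containing an earlier variable. This holds in SF and is a rephrasing of the definition of GBSR \cite{Voigt17b}. Ackermann sentences satisfy (B1)--(B3). So do two-variable sentences in negation normal form, after renaming bound variables apart and prenexing, since then $|N(v)|\le1$ for all $v$. For complete graphs, the admissible prefixes are exactly $\exists^*\forall^*$ and $\exists^*\forall\exists^*$. The sentence
\[
\forall x\,\exists y_1y_2\,\forall u v\,\exists w.\; R(x,y_1,y_2)\wedge\bigl(S(y_2,u)\wedge S(u,v)\to v\not\approx w\wedge T(v,w)\bigr)
\]
is admissible but lies in none of these fragments.

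The position of a quantifier can matter even relative to variables from which it is separated. The graph with the edges $xz$, $x'z$, $xy$ is admissible with the prefix $\forall x\forall x'\forall z\exists y$. With the prefix $\forall x\forall x'\exists y\forall z$ it violates (B2) and is thus undecidable.
\end{example}

\subsection{Small models for admissible patterns}\label{sec:small}

\begin{lemma}\label{lem:nf}
Let $\Pi$ be admissible and $\varphi\in\FO(\Pi)$. We can compute a sentence $\varphi'$ that is universal or has the form
\begin{equation}\label{eq:nf}
(\forall x x'.\,\alpha)\wedge(\forall x\exists\vy.\,\beta)\qquad\text{with quantifier-free }\alpha,\beta,
\end{equation}
such that every model of $\varphi$ expands to a model of $\varphi'$ and every model of $\varphi'$ satisfies $\varphi$. Its length is polynomial in the bound of Lemma~\ref{lem:shift}.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:shift}. Quantifiers are now nested according to the forest, so no quantifier of a leading variable lies in the scope of a universal quantifier. We Skolemize all of them by constants. Afterwards the free variables of a $v$-formula lie in $I(v)$. In case (A) the result is universal, and we are done.

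Assume (B1)--(B3). Call a $v$-formula \emph{narrow} if $|I(v)|\le1$. By (B2), every universal $v$-formula is narrow. By (B1), so is every existential $v$-formula for which $v$ has a universal parent. Working from the inside out, we replace each narrow formula $\theta$ by a fresh atom $P_\theta$ whose argument, if any, is the variable in $I(v)$. We add the definition $\forall I(v).\,P_\theta\to\theta$. All replaced occurrences are positive, and what remains of the original sentence is ground.

If $v$ is existential, $\theta$ no longer contains universal quantifiers when it is replaced. Its definition can thus be written with a prefix $\forall\exists^*$.

If $v$ is universal, all quantified proper subformulas of $\theta$ have been replaced. Its definition is a universally quantified clause over $B(v)\cup I(v)$. Only the first of these variables can be existential in $\Pi$, so by (B3) they induce a forest in $G$. As long as the clause has more than two variables, choose a variable $u$ with at most one neighbor $u'$ in it. Replace the disjunction $\lambda$ of the literals containing $u$ by a fresh atom $P(u')$, and add $\forall u'u.\,P(u')\to\lambda$. If $u$ has no neighbor, take $P$ nullary. Eventually all clauses have at most two variables. Merging conjuncts gives \eqref{eq:nf}.
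\end{proof}

The next lemma uses the construction with kings from \cite{GKV}. Without constants it also follows, after adding a guard to $\beta$, from Kiero\'nski's theorem on the one-dimensional triguarded fragment \cite{Kieronski}.

\begin{lemma}\label{lem:kings}
Every satisfiable sentence of the form \eqref{eq:nf} has a model whose size is at most triply exponential in a polynomial of its length.
\end{lemma}
\begin{proof}
We may assume that the signature has a constant. Let $\A$ be a model. An element is a \emph{king} if no other element has its type. The set $\fK$ of kings is finite and contains the values of the constants. Non-kings $a,a'$ are \emph{similar} if the map that fixes $\fK$ and sends $a$ to $a'$ is an isomorphism between the substructures on $\fK\cup\{a\}$ and $\fK\cup\{a'\}$. Let $\fR$ contain one element of each similarity class. For $a\in\fK\cup\fR$ fix witnesses for $\exists\vy.\,\beta(a,\vy)$, and let $W_a$ be the set of those outside $\fK\cup\{a\}$.

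The universe of $\B$ consists of $\fK$ and disjoint copies $W_a^i$ of $W_a$, for $a\in\fK\cup\fR$ and $i\in\Z_3$. Constants keep their values. We define the predicates in three steps.
\begin{enumerate}[label=(\arabic*)]
\item Each set $\fK\cup W_a^i$ becomes a copy of the substructure of $\A$ on $\fK\cup W_a$.
\item Let $e\in W_a^i$, and let $r\in\fR$ be similar to the original of $e$. The set $\fK\cup\{e\}\cup W_r^{i+1}$ becomes a copy of the substructure on $\fK\cup\{r\}\cup W_r$, with $e$ in the role of $r$.
\item Suppose no set from (1) or (2) contains both $e$ and $e'$. Then neither is a king, so $\A$ has two distinct elements with the types of $e$ and $e'$. We give $(e,e')$ the type of this pair.
\end{enumerate}
All remaining atoms are false. Since $i$ ranges over three values, two distinct sets from (1) and (2) intersect either within some $\fK\cup W_a^i$, where both prescribe (1), or within some $\fK\cup\{e\}$, where they agree by similarity. So $\B$ is well defined.

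Every pair in $\B$ has a type realized in $\A$, hence $\B\models\forall xx'.\,\alpha$. Step (1) provides witnesses for the kings, and step (2) for all other elements. For a sentence of length $\ell$ we have $|\fK|\le\twoup{2}{O(\ell^2)}$ and $|\fR|\le\twoup{3}{O(\ell^2)}$.
\end{proof}

A satisfiable universal sentence has a model consisting of the values of its constants, or of one element if there are none. Hence Lemmas~\ref{lem:nf} and~\ref{lem:kings} prove Theorem~\ref{thm:main}(a).

\subsection{Obstructions in non-admissible patterns}\label{sec:obstr}

Let $U$ be a connected set of variables with first member $u$. \emph{Contracting} $U$ means deleting the other members of $U$ and making $u$ adjacent to all neighbors of $U$. We denote the resulting pattern by $\Pi/U$.

\begin{lemma}\label{lem:contract}
Every sentence in $\FO(\Pi/U)$ with at most binary predicates can be effectively transformed into an equivalent sentence in $\FO(\Pi)$.
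\end{lemma}
\begin{proof}
List $U$ as $t_0=u,t_1,\dots,t_r$ such that each $t_j$ with $j\ge1$ is adjacent to some $t_j'\in\{t_0,\dots,t_{j-1}\}$. In each atom containing $u$ and another variable $v$, replace $u$ by a member of $U$ adjacent to $v$. Call the resulting matrix $\psi_{r+1}$. Let $\psi_j$ be $t_j\approx t_j'\wedge\psi_{j+1}$ if $t_j$ is existential, and $t_j\approx t_j'\to\psi_{j+1}$ otherwise.

Consider the game for $\psi_1$ with the prefix of $\Pi$. If some $t_j$ receives a value different from that of $u$, then the owner of the one with the least index $j$ loses. Each player can avoid this, since $u$ is chosen before the rest of $U$. So the game has the same winner as the original one.
\end{proof}

An \emph{obstruction} in a pattern is one of the following configurations. Further variables and edges may be present.
\begin{enumerate}[leftmargin=3.2em]
\item[(O1)] Variables $x<y<z$, quantified $\forall\exists\forall$, with edges $xz$ and $yz$.
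\item[(O2)] Variables $x<x'<y$, quantified $\forall\forall\exists$, with edges $xy$ and $x'y$.
\item[(O3)] Variables $a<b<z$ and a path $w_0\dots w_r$ with $r\ge1$, subject to these conditions:
\begin{itemize}
\item $b$ and $z$ are universal, and $az$ and $bz$ are edges;
\item $ab$ is an edge, or there is an existential variable $s$ with $b<s<z$;
\item $w_0$ is universal, and $w_1,\dots,w_r$ are existential and later than $w_0$;
\item if $a$ is existential, then $w_r=a$.
\end{itemize}
\end{enumerate}

\begin{lemma}\label{lem:obstr}
Every non-admissible pattern can be contracted to a pattern with an obstruction.
\end{lemma}
\begin{proof}
All paths and cycles in this proof are simple and consist of non-leading variables. Call $v$ a \emph{switch} if $v$ and its parent are non-leading and carry different quantifiers. Cutting the forest of non-leading variables above every switch yields subtrees, which we call \emph{clusters}. All variables of a cluster carry the same quantifier, and the first variable of an existential cluster is a switch. If a switch $h$ has $I(h)=\{p\}$, then $p$ cuts $K(h)$ off from the other non-leading variables. Consequently:
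\begin{itemize}
\item[$(*)$] A path with both ends outside $K(h)$ avoids $K(h)$, and a cycle meeting $K(h)$ lies in $K(h)\cup\{p\}$.
\end{itemize}

\emph{Case 1: some switch $v$ has $|I(v)|\ge2$.} Choose the first such $v$, and let $b$ be its parent.

Suppose $v$ is universal. Let $h$ be the first variable in the cluster of $b$. It is an earlier switch, so $I(h)=\{x\}$ for a universal $x$. Members of $I(v)$ are ancestors of $v$ and lie in $K(h)\cup\{x\}$, so all of them except possibly $x$ are existential and later than $x$. Take a shortest path in $K(h)\cup\{x\}$ from $x$ to $I(v)$. It avoids $K(v)$ and contains only one member of $I(v)$. Pick $y\in I(v)$ off this path. Contracting the path and $K(v)$ gives (O1) on $x,y,v$.

Suppose $v$ is existential, and pick $a\in I(v)\setminus\{b\}$. If $a$ is universal, contracting $K(v)$ gives (O2). Otherwise, let $h$ be the first variable in the cluster of $a$, so that $I(h)=\{x\}$ for a universal $x$. Let $h'$ be the first universal variable on the branch from $a$ down to $b$. It is a switch before $v$, and $K(h')$ contains $b$ and $K(v)$. By $(*)$, a path from $x$ to $a$ in $K(h)\cup\{x\}$ avoids $K(h')$. Contracting this path and $K(v)$ gives (O2) on $x,b,v$.

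\emph{Case 2: every switch has an interface of size one.} Then (B1) holds, so (B2) or (B3) fails. We first note that every dependent variable $y$ is the end of a path $w_0\dots w_r$ as in (O3). Indeed, let $h$ be the first variable in its cluster and $w_0$ the parent of $h$. By $(*)$, a path from $w_0$ to $y$ in $K(h)\cup\{w_0\}$ stays in the cluster after its first step.

Suppose (B3) fails for a cycle $C$. Let $U$ be the cluster of its last variable, and let $h$ be the first variable of $U$. Either $I(h)=\emptyset$ or $(*)$ applies, so $C\subseteq K(h)\cup I(h)$. Moreover, $C$ avoids $K(h')$ for every switch $h'$ with parent in $U$, since otherwise its last variable would lie in $K(h')$. Hence all variables of $C$ except possibly the first one, $a$, are universal. Split $C\setminus\{a\}$ into two nonempty paths and contract both. This gives a triangle $a<b<z$.

Suppose (B2) fails for $v$. Since $v$ is not a switch, its parent $b$ is universal, and some existential $s$ satisfies $b<s<v$. Pick $a\in I(v)\setminus\{b\}$. Let $U$ be the part of the cluster of $v$ that lies in $K(v)$. By $(*)$, $U$ is connected. Both $a$ and $b$ have neighbors in $U$, because the rest of $K(v)$ consists of sets $K(h')$ with $I(h')\subseteq U$. Contract $U$ into $z:=v$.

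In both situations only universal variables have been contracted. Take the path $w_0\dots w_r$ for $y=a$ if $a$ is existential. Otherwise take it for any dependent $y$, which exists because (A) fails. The contractions can only replace $w_0$ by an earlier universal variable. We obtain (O3).
\end{proof}

\subsection{Undecidability of the obstructions}\label{sec:undec}

Variables outside an obstruction will not occur in our matrices. In view of Lemmas~\ref{lem:contract} and~\ref{lem:obstr}, the two propositions of this section prove Theorem~\ref{thm:main}(b).

\subsubsection*{Encoding domino systems}

The encoding for (O1) is the classical one for the prefix $\forall\exists\forall$ \cite{KMW,BGG}.

\begin{proposition}\label{prop:domino}
If $\Pi$ contains (O1) or (O3), then $\FO(\Pi)$ is strongly undecidable.
\end{proposition}
\begin{proof}
Given a domino system, take a binary predicate $T_t$ for each tile $t$, and let $\psi(x,y,z)$ be
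\[
\bigwedge_{t\ne t'}\neg\bigl(T_t(x,z)\wedge T_{t'}(x,z)\bigr)\wedge\bigvee_{(t,t')\in H}\bigl(T_t(x,z)\wedge T_{t'}(y,z)\bigr)\wedge\bigvee_{(t,t')\in V}\bigl(T_t(z,x)\wedge T_{t'}(z,y)\bigr).
\]
In a model of $\forall x\exists y\forall z.\,\psi$ with Skolem function $f$, the pairs $(f^i(e),f^j(e))$ carry a tiling of $\N^2$. A tiling of $\Z_m^2$ gives a model on $\Z_m$ with $y=x+1$. By Lemma~\ref{lem:domino}, this settles (O1).

For (O3) put $\chi:=\bigl(E(z,b)\to S(z,a)\bigr)\wedge\psi(b,a,z)$. No atom of $\chi$ contains both $a$ and $b$. Our matrix is
\[
E(w_0,w_1)\wedge\dots\wedge E(w_{r-2},w_{r-1})\wedge S(w_{r-1},w_r)\wedge\chi',
\]
where $\chi':=S(b,a)\to\chi$ if $ab$ is an edge, and otherwise
\[
\chi':=\bigl(P(s)\to\chi\bigr)\wedge\bigl(\neg P(s)\to\neg(z\approx b\wedge S(z,a))\bigr).
\]

Consider a winning strategy of the existential player in some model. Every value of $a$ that it permits satisfies $\Phi(a):=\forall bz.\,S(b,a)\to\chi$. For the second form of $\chi'$ this holds because, if $S(b,a)$ is true, a choice of $s$ with $\neg P(s)$ would be refuted by $z=b$. Thus every element $e$ starts a path of $r-1$ $E$-steps and one $S$-step that ends in an element $d$ with $\Phi(d)$. Applying $\Phi(d)$ backwards along the path gives $S(e,d)$, and hence $\forall z.\,\psi(e,d,z)$. So $\N^2$ has a tiling.

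Conversely, a tiling of $\Z_m^2$ gives a model on $\Z_m\times\{0,1\}$. Interpret the $T_t$ by the tiling, $E$ by equality, and $S$ by the successor relation, all on first components. Let $P$ hold if the second component is $1$. The existential player determines the first components of the $w_i$ from $w_0$. She chooses the second component of $s$ so that $P(s)$ holds exactly if $S(b,a)$ does.
\end{proof}

\subsubsection*{Two separated universal variables}

Goldfarb's proof for $\forall\forall\exists$ \cite{Goldfarb84} forces a copy of $\N$ by an induction in which auxiliary elements count upwards to verify that relations are functional. We borrow this idea. The additional difficulty in (O2) is that the relations between $x$ and $x'$ can be inspected only by choosing $y$ equal to one of them. So each ordered pair can be subjected to just one demand, and this demand must be determined by the types of $x$ and $x'$ taken separately.

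To make this precise, call $\forall xx'.\,\gamma(x,x')\to\exists y.\,\delta$ a \emph{requirement} if $\gamma$ and $\delta$ are quantifier-free and $x,x'$ are separated in $\delta$. A \emph{slot} for it is a quantifier-free formula $\sigma(x,x')$ that is implied by $\gamma$ and in which $x,x'$ are separated. A conjunction of requirements with mutually exclusive slots $\sigma_j$ is equivalent to
\begin{equation}\label{eq:slots}
\forall xx'\exists y.\,\bigwedge_j\Bigl(\sigma_j(x,x')\to\bigl(y\approx x'\wedge\neg\gamma_j(x,y)\bigr)\vee\delta_j\Bigr),
\end{equation}
and $x,x'$ are separated in \eqref{eq:slots}.

\begin{proposition}\label{prop:star}
The class of sentences $\forall xx'\exists y.\,\psi$ with equality, two constants, and at most binary predicates in which $x$ and $x'$ are separated is strongly undecidable.
\end{proposition}
\begin{proof}
Given a two-counter machine, we construct a sentence that has a finite model if the machine accepts and no model if it rejects. Lemma~\ref{lem:machine} then applies.

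\emph{Vocabulary.} Unary predicates assign to every element exactly one of finitely many sorts. An element is a \emph{number} or an \emph{agent}. The sort of a number $z$ is its residue $\rho(z)\in\Z_3$. The sort of an agent $q$ consists of a state and four values $\rho_1(q),\rho_2(q),\lev(q),\tm(q)\in\Z_3$. The state is a machine state or one of two new states $t_1,t_2$. Agents in the new states are \emph{testers}. There are constants $0$ and $c$, a unary predicate $F$, and binary predicates $\hat R_i,\hat R_i^+,\hat Q,\hat N$ for $i=1,2$.

Agents have \emph{registers} $1$ and $2$. A number $z\not\approx0$ has register $1$ only, meant to hold its predecessor, and we put $\rho_1(z):=\rho(z)-1$. We use the following quantifier-free abbreviations.
\begin{itemize}
\item $R_i(p,z)$: $\hat R_i(p,z)$ holds, $p$ has register $i$, $z$ is a number with $\rho(z)=\rho_i(p)$, and $\hat R_i(p,0)\to z\approx0$.
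\item $R_i^+(p,z)$: $\hat R_i^+(p,z)$ holds, $p$ is an agent, and $z$ is a number with $\rho(z)=\rho_i(p)+1$.
\item $Q_i(q,p)$: $\hat Q(q,p)$ holds, $q$ is an agent in state $t_i$, $p$ has register $i$, $\rho_i(p)=\rho_1(q)+1$, and $\lev(q)=\lev(p)+1$ if $p$ is an agent.
\item $\Nx(q,q')$: $\hat N(q,q')$ holds, $q$ and $q'$ are agents of the same level, and $\tm(q')=\tm(q)+1$.
\end{itemize}
For an agent $q$ in a non-halting machine state, that state and the truth values of $R_1(q,0)$ and $R_2(q,0)$ determine a successor state and counter changes $d_1(q),d_2(q)\in\{-1,0,1\}$. For all other agents put $d_1(q):=0$ and $d_2(q):=1$.

\emph{The sentence.} We state the partition into sorts and that no agent is in the rejecting state. We state that $0$ is a number of residue $0$, and that $c$ is an agent in the initial state with $R_1(c,0)\wedge R_2(c,0)$. These conditions need only one variable. We add the following requirements for $i=1,2$.
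\[
\begin{array}{l@{\quad}l@{\;\;\to\;\;\exists y.\;}l}
(\mathrm U)& z,z'\text{ numbers},\ \rho(z)=\rho(z'),\ z\not\approx z',\ z\not\approx0 & R_1(z,y)\wedge\neg R_1(z',y)\\
(\mathrm P_i)& R_i^+(p,z) & R_1(z,y)\wedge R_i(p,y)\\
(\mathrm V_i)& R_i(p,z)\wedge z\not\approx0 & Q_i(y,p)\wedge R_1^+(y,z)\wedge R_2(y,0)\\
(\mathrm N_i)& Q_i(q,p)\wedge\neg F(q) & \Nx(q,y)\wedge Q_i(y,p)\\
(\mathrm T_i)& Q_i(q,p)\wedge\rho_1(q)=\rho_2(q) & R_2^+(q,y)\wedge\bigl(R_i(p,y)\to F(q)\bigr)\\
(\mathrm C_i)& \Nx(q,q') & \kappa_i(q,q',y)\\
(\mathrm F)& q\text{ is a tester and }F(q) & R_1(q,y)\wedge R_2(q,y)\\
(\mathrm M)& q\text{ is in a non-halting machine state} & \Nx(q,y)\wedge y\text{ is in the successor state of }q
\end{array}
\]
Here $\kappa_i$ says $R_i(q,y)\wedge R_i(q',y)$ if $d_i(q)=0$. It says $R_i^+(q,y)\wedge R_i(q',y)$ if $d_i(q)=1$, and $R_i(q,y)\wedge R_i^+(q',y)$ if $d_i(q)=-1$.

We split the requirements according to whether $p$ is a number or an agent, and assign slots as follows.
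\[
\begin{array}{l|l|lll}
(x,x')&\text{difference in }\Z_3&0&1&2\\\hline
\text{number, number}&\rho(x')-\rho(x)&(\mathrm U)&&(\mathrm V_1)\\
\text{agent, number}&\rho(x')-\rho_1(x)&(\mathrm V_1)&(\mathrm P_1)&(\mathrm N_1)\\
\text{number, agent}&\rho(x)-\rho_2(x')&(\mathrm V_2)&(\mathrm P_2)&(\mathrm T_1)\\
\text{agents of different levels}&\lev(x)-\lev(x')&&(\mathrm N_1),(\mathrm N_2)&(\mathrm T_1),(\mathrm T_2)\\
\text{agents of the same level}&\tm(x')-\tm(x)&(\mathrm F),(\mathrm M)&(\mathrm C_1)&(\mathrm C_2)
\end{array}
\]
The two universal variables of a requirement are matched with $x,x'$ in the order that fits its cell. For the last column of rows two and three, note that $Q_1(q,p)$ with a number $p$ implies $\rho(p)=\rho_1(q)+2$. In (F) and (M) we take $x=q$ and let $x'$ range over the agents with the same level and time, which include $q$. Requirements that share a cell are distinguished by the state of $q$. So the slots are mutually exclusive, and \eqref{eq:slots} gives a sentence of the desired form.

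\emph{A finite model if the machine accepts.} Take numbers $0,\dots,M$, where $M$ bounds the counters during the run. Take one agent of level $0$ for each configuration, with the counters as register values and the step number modulo $3$ as its time. Whenever register $i$ of an element $p$ has a value $m\ge1$, add testers $(p,i,j)$ for $0\le j<m$. They have state $t_i$, register values $m-1$ and $j$, and time $j\bmod3$. Their level is $\lev(p)+1$, or $0$ if $p$ is a number. The new register values are smaller than $m$, so this process terminates.

Let all residues be the true ones. Let $\hat R_i$ point to the register value and $\hat R_i^+$ to its successor, if that is at most $M$. Let $\hat Q$ point from $(p,i,j)$ to $p$. Let $\hat N$ link consecutive configurations, and link $(p,i,j)$ to $(p,i,j+1)$. Let $F$ hold for the testers with $j=m-1$. All requirements are satisfied.

\emph{No model if the machine rejects.} Consider any model. Give $0$ \emph{height} $0$, and give a number $z$ height $k+1$ if $R_1(z,z')$ holds for some $z'$ of height $k$. A number of height $k$ has residue $k\bmod 3$, and it differs from $0$ if $k>0$. We show by induction on $k$:
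\begin{enumerate}[leftmargin=3.2em]
\item[(a$_k$)] At most one number has height $k$. If it exists, we call it $\ul k$.
\item[(b$_k$)] $R_i(p,\ul k)$ and $R_i(p,m)$ imply $m=\ul k$.
\end{enumerate}
Note that (b$_j$) and $(\mathrm P_i)$ yield
\begin{equation}\label{eq:plus}
R_i(p,\ul j)\wedge R_i^+(p,z)\quad\Longrightarrow\quad z\text{ has height }j+1 .
\end{equation}

For $k=0$ both claims hold by definition. Let $k\ge1$. By (b$_{k-1}$), every number of height $k$ has $\ul{k-1}$ as its only $R_1$-value. Hence (U) gives (a$_k$).

For (b$_k$) assume $R_i(p,\ul k)$ and $R_i(p,m)$. Then $m\ne0$ by (b$_0$). So $(\mathrm V_i)$ gives a tester $q_0$ with $Q_i(q_0,p)$, $R_1^+(q_0,m)$, and $R_2(q_0,\ul0)$. Suppose we have $q_j$ with $Q_i(q_j,p)$ and $R_2(q_j,\ul j)$, where $j<k-1$ and $F(q_j)$ is false. Then $(\mathrm N_i)$ gives $q_{j+1}$ with $\Nx(q_j,q_{j+1})$ and $Q_i(q_{j+1},p)$. By $(\mathrm C_2)$ and \eqref{eq:plus} we have $R_2(q_{j+1},\ul{j+1})$.

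If this process reaches $j=k-1$, then $\rho_1(q_j)=\rho_i(p)-1=k-1=\rho_2(q_j)$ in $\Z_3$. So $(\mathrm T_i)$ applies, its witness is $\ul k$ by \eqref{eq:plus}, and $F(q_j)$ follows. In any case, therefore, $F(q_j)$ holds for some $j<k$.

Now (F) and (b$_j$) give $R_1(q_j,\ul j)$. Going back along the chain with $(\mathrm C_1)$ and (b$_j$), we obtain $R_1(q_0,\ul j)$. Thus $m=\ul{j+1}$ by \eqref{eq:plus}. If $j+1=k$, we are done. Otherwise (b$_{j+1}$) gives $\ul k=m$. This completes the induction.

Finally, say that an agent $q$ \emph{represents} a configuration $(s,a_1,a_2)$ if it is in state $s$ and $R_i(q,\ul{a_i})$ holds for $i=1,2$. In that case $R_i(q,0)$ holds exactly if $a_i=0$. The agent $c$ represents the initial configuration. If $q$ represents a non-halting configuration, then the witness $q'$ from (M) represents the next one. For an unchanged counter this follows from $(\mathrm C_i)$ and (b), and for an increment from $(\mathrm C_i)$ and \eqref{eq:plus}. For a decrement, $(\mathrm C_i)$ gives $R_i^+(q',\ul{a_i})$, and then $(\mathrm P_i)$ and (b) give $R_i(q',\ul{a_i-1})$. A rejecting run would thus produce an agent in the rejecting state, which is excluded.
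\end{proof}

\section{Separation without Equality}

Without equality, Lemma~\ref{lem:contract} is not available, and further patterns become decidable, for instance all those with prefix $\forall\forall\exists^*$. In this section we classify the patterns with a prefix in $\exists^*\forall^*\exists^*$. Constants are still allowed and can replace the initial existential block. So we fix a pattern $\Pi$ with prefix $\forall X\exists Y$.

A pair of distinct variables in $X$ is \emph{direct} if it is an edge of $G$. It is \emph{short} if the two variables have a common neighbor in $Y$. It is \emph{long} if both have neighbors in the same connected component of $G[Y]$, so short pairs are long. Let $\Gamma$ be the graph on $X$ formed by the direct and the long pairs.

\begin{definition}[Knot]
A \emph{knot} is a simple cycle $v_0v_1\dots v_{m-1}$ in $\Gamma$, with $m\ge3$, such that for some $j$ with $1\le j\le m-2$ the pairs $v_0v_1$ and $v_jv_{j+1}$ are direct and every pair on the path $v_1\dots v_j$ is direct or short.
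\end{definition}

\begin{theorem}\label{thm:noeq}
If $\Pi$ has a knot and $G$ has an edge between $X$ and $Y$, then the equality-free part of $\FO(\Pi)$ is strongly undecidable. Otherwise it has the finite model property and is decidable.
\end{theorem}

Without an edge between $X$ and $Y$, the pattern satisfies (A). The finite model property implies decidability, because finite satisfiability and unsatisfiability are both recursively enumerable. So the next two lemmas prove the theorem.

\begin{lemma}
If $\Pi$ has no knot, every satisfiable equality-free $\varphi\in\FO(\Pi)$ has a finite model.
\end{lemma}
\begin{proof}
We first decompose $\varphi$ and then use random structures in the manner of Gurevich and Shelah \cite{GS}. As in Lemma~\ref{lem:shift}, $\varphi$ is equivalent to a conjunction of universally quantified \emph{clauses}. Each disjunct of a clause is a literal over $X$ or a formula $\exists\vy.\,\lambda$. Here $\vy$ is a component of $G[Y]$, and $\lambda$ is a conjunction of literals that all contain a variable from $\vy$. A triangle of direct pairs would be a knot, so the literals over $X$ have at most two variables.

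For each clause $C$ and each set $\sigma$ of short pairs, let $C_\sigma$ and $\Gamma_\sigma$ result from identifying the two members of every pair in $\sigma$. A pair of the resulting classes is direct or short if it has such representatives. Call an assignment for $C_\sigma$ \emph{proper} if the members of each remaining short pair get different values. A structure satisfies $C$ if and only if it satisfies every $C_\sigma$ under all proper assignments. For the ``if'' direction, take for $\sigma$ the short pairs that receive equal values.

Consider the biconnected components of $\Gamma_\sigma$, including bridges and isolated vertices. Within one component, the direct pairs are disjoint. Otherwise two of them would be consecutive on a cycle of $\Gamma_\sigma$, and inserting paths of $\sigma$-pairs within the classes would lift this cycle to a knot.

The free variables of a disjunct form a clique and so lie in one component. As long as there are several components, one of them shares at most one variable $v$ with the others. Replace its disjuncts by a fresh atom $P(v)$, nullary if there is no such $v$, and add the clause consisting of $\neg P(v)$ and these disjuncts. We end with finitely many \emph{small clauses}, in each of which the direct pairs are disjoint. Every model of $\varphi$ expands to a model of the small clauses. Every structure that satisfies them under all proper assignments is a model of $\varphi$.

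Let $\A$ be a model of the small clauses. As there is no equality, we may assume that each element has infinitely many indistinguishable copies. Call an element \emph{named} if it is the value of a constant. The random structure $\B_n$ consists of the named elements of $\A$ and of $n$ elements of each type realized by an unnamed element of $\A$. Each pair of distinct unnamed elements receives a type chosen uniformly from the compatible types of such pairs in $\A$. Each atom with three or more unnamed elements is decided by a fair coin. All choices are independent.

Fix a small clause and a proper assignment $\beta$ into $\B_n$, and condition on the substructure induced by the range of $\beta$ and the named elements. The direct pairs are disjoint, so there is an assignment $\gamma$ into $\A$ that gives all variables and all direct pairs the same types as $\beta$. Some disjunct is true under $\gamma$. If it is a literal, it is true under $\beta$. Otherwise it is $\exists y_1\dots y_r.\,\lambda$, and it has witnesses $b_1,\dots,b_r$ that are distinct, unnamed, and outside the range of $\gamma$.

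Choose $\Omega(n)$ disjoint tuples $(e_1,\dots,e_r)$ of distinct elements of $\B_n$ outside the range of $\beta$, where $e_i$ has the type of $b_i$. Fix one tuple, and extend $\beta$ by $y_i\mapsto e_i$ and $\gamma$ by $y_i\mapsto b_i$. By properness, distinct neighbors of $y_i$ have distinct $\beta$-values. So we can demand, without conflict, that each $y_i$ and each of its neighbors form a pair of the same type under $\beta$ as under $\gamma$. For the same reason, two atoms of $\lambda$ with the same instance under $\beta$ have the same instance under $\gamma$. So we can also demand that the coins agree with $\A$ on the atoms of $\lambda$.

These demands make $\lambda$ true. They are met with probability at least some $\varepsilon>0$ that does not depend on $n$, and independently for the disjoint tuples. Hence the clause fails under $\beta$ with probability at most $(1-\varepsilon)^{\Omega(n)}$. There are only polynomially many assignments, so some $\B_n$ is a model of $\varphi$.
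\end{proof}

\begin{lemma}
If $\Pi$ has a knot and $G$ has an edge between $X$ and $Y$, then the equality-free part of $\FO(\Pi)$ is strongly undecidable.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:machine}. We may assume that every instruction increments the first counter, or tests it for zero and otherwise decrements it, or swaps the counters. There are unary predicates $\Num,Z,\Max,D_1,D_2$, binary predicates $\Eq,\Neq,\Up,\NUp$, and a binary predicate $S_s$ for each state $s$. We would like to state the \emph{rules}
\[
\begin{array}{l@{\qquad}l}
\Up(u,w)\wedge\Up(u',w)\to\Eq(u,u'), & \NUp(u,w)\wedge\Up(u',w)\to\Neq(u,u'),\\
\Up(u,w)\wedge\Eq(w,u')\to\Up(u,u'), & \Up(u,w)\wedge\Neq(w,u')\to\NUp(u,u'),\\
\Up(w,u)\wedge S_s(w,u')\to S_{s'}(u,u'), & \Up(u,w)\wedge S_s(w,u')\to S_{s'}(u,u').
\end{array}
\]
The last line is for increments and decrements, respectively, that lead from $s$ to $s'$. The knot allows us to state a weak form of these rules, which turns out to suffice.

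\emph{The sentence.} Write $u:=v_0$, $w:=v_1$, $w':=v_j$, and $u':=v_{j+1}$. Call $v_1\dots v_j$ the \emph{link}. Let $u=z_0,z_1,\dots,z_k=u'$ be the path along the cycle that avoids the link. For each $i$ choose a path in $G$ from $z_{i-1}$ to $z_i$. It is the edge if the pair is direct, and otherwise its inner variables lie in $Y$. For a predicate $L$, the formula $L\langle i\rangle$ says that the inner variables of this path are in $\Num$, that its last step is in $L$, and that all earlier steps are in $\Eq$. Let $h$ be the last $i$ for which $z_{i-1}z_i$ is not direct, or $h:=k$ if there is none. Let $\mu$ be the disjunction of:
\begin{enumerate}[label=(\arabic*)]
\item $\neg\Eq(v,v')$ for each direct pair $vv'$ that lies on the link or equals $z_{i-1}z_i$ with $i\ne h$;
\item $\Eq(v,y)\wedge\neg\Eq(v',y)$ for each other pair $vv'$ on the link, with a common neighbor $y\in Y$;
\item $\Neq\langle i\rangle$ for each $i<h$ such that $z_{i-1}z_i$ is not direct;
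\item the conjunction of all rules, with $w'$ for $w$ in the second premise and $L\langle h\rangle$ for the conclusion $L(u,u')$.
\end{enumerate}
Choose an edge $xy$ with $x\in X$ and $y\in Y$, and another variable $x'\in X$. The matrix is the conjunction of $\bigl(\bigwedge_{v\in X}\Num(v)\bigr)\to\mu$ and the following formulas, with constants $0,d_1,d_2$ and the initial state $s_0$:
\[
\begin{array}{l}
D_1(x')\wedge\Num(x)\wedge\neg Z(x)\to\Num(y)\wedge\Up(y,x),\\
D_2(x')\wedge\Num(x)\wedge\neg\Max(x)\to\Num(y)\wedge\Up(x,y),\\
D_1(d_1),\quad D_2(d_2),\quad\Num(0),\quad Z(0),\quad S_{s_0}(0,0),\quad\Eq(u,u),\quad\Up(u,w)\to\neg Z(w),\\
\Eq(u,w)\wedge Z(u)\to Z(w),\quad\Neq(u,w)\wedge Z(u)\to\neg Z(w),\quad S_s(u,w)\to\neg\Max(u)\ \text{ for all }s.
\end{array}
\]
We also add $S_s(u,w)\to S_{s'}(w,u)$ for each swap, $S_s(u,w)\wedge Z(u)\to S_{s'}(u,w)$ for each zero branch, and $\neg S_s(u,w)$ for the rejecting state.

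\emph{A finite model if the machine accepts.} Let $M$ exceed all counter values. The universe is $\{0,\dots,M,d_1,d_2\}$, with $\Num=\{0,\dots,M\}$, $Z=\{0\}$, $\Max=\{M\}$, and $D_i=\{d_i\}$. Let $\Eq$ be the identity and $\Up$ the successor relation on $\Num$, and let $\Neq$ and $\NUp$ be their complements. Let $S_s(a,b)$ hold if $(s,a,b)$ occurs in the run. The rules are true in this structure.

If $x'$ is $d_1$ or $d_2$, the existential player only has to supply a predecessor or a successor. Otherwise she only has to satisfy $\mu$, for values in $\Num$. If a pair listed in (1), (2), or (3) has two different values, she can satisfy its disjunct by giving all variables in $Y$ the value of its first member. If not, then $w=w'$, $z_{h-1}=u$, and $z_h=u'$ hold, and she satisfies (4) by giving them the value of $u$.

\emph{No model if the machine rejects.} Consider any model. All elements below are in $\Num$. An \emph{$L$-path} is a path of such elements whose last step is in $L$ and whose earlier steps are in $\Eq$. Given $p,e,q$, assign $e$ to the link, $p$ to $z_0,\dots,z_{h-1}$, and $q$ to all other variables in $X$. The disjuncts (1) and (2) are then false. This shows:
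\begin{itemize}
\item[$(**)$] Suppose there is no $\Neq$-path from $p$ to $p$. If the premises of a rule with conclusion $L(u,u')$ hold for $(u,w,u')=(p,e,q)$, then there is an $L$-path from $p$ to $q$.
\end{itemize}
For each $p\notin Z$ fix an element $\pi(p)$ with $\Up(\pi(p),p)$. The \emph{rank} of $p$ is the least $n$ with $\pi^n(p)\in Z$, or $\infty$ if there is none. We claim for all $p$ of finite rank $n$ and all $q$:
\begin{enumerate}[leftmargin=3.2em]
\item[(a$_n$)] If $\Eq(p,q)$, then $q$ has rank $n$. If $\Neq(p,q)$, it does not.
\item[(b$_n$)] If $\Up(p,q)$, then $q$ has rank $n+1$. If $\NUp(p,q)$, it does not.
\end{enumerate}
Claim (a$_0$) is part of the sentence. Assume (a$_n$). Then all elements before the last one on an $L$-path from $p$ have rank $n$. In particular, no $\Neq$-path leads from $p$ to $p$, so $(**)$ applies to all elements of rank $n$. For $q\in Z$, claim (b$_n$) holds because $\Up(p,q)$ is excluded. For $q\notin Z$ it follows from the first two rules at $(p,q,\pi(q))$. For $p'$ of rank $n+1$, the next two rules at $(\pi(p'),p',q)$ and (b$_n$) give (a$_{n+1}$). This proves the claims.

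Now every configuration $(s,a,b)$ of the run has elements $p,q$ of ranks $a,b$ with $S_s(p,q)$. This holds initially and is preserved by swaps and zero branches. For a decrement apply $(**)$ at $(\pi(p),p,q)$. For an increment, $\neg\Max(p)$ yields some $p'$ with $\Up(p,p')$, which has rank $a+1$, and we apply $(**)$ at $(p',p,q)$. In both cases the last step of the resulting path is the required pair. Hence the run cannot reach the rejecting state.
\end{proof}

\section{Related and Future Work}\label{sec:related}

The closest earlier work is that on separateness. SF and the shifting of quantifier blocks behind Lemma~\ref{lem:shift} come from \cite{SVW}. Voigt determined the complexity of SF \cite{Voigt17a} and introduced larger fragments \cite{Voigt17b,Voigt19}. In particular, decidability under (A) is his theorem on GBSR. The model construction under (B1)--(B3) adapts \cite{GKV,Kieronski}. What is new, to our knowledge, is the criterion of Definition~\ref{def:adm} and the proof that no other pattern is decidable. Chen and Dalmau \cite{CD} studied prefixes equipped with graphs for a different question, the complexity of evaluating quantified conjunctive formulas. The maximality result for the adjacent fragment \cite{BKP} concerns the order of arguments in atoms and does not overlap with ours.

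Equality-free $\forall^*\exists^*$ sentences with restricted atoms were studied by Goldfarb and Lewis \cite{GL} and by Dreben and Goldfarb \cite{DG}, and special cases of Theorem~\ref{thm:noeq} belong to this line of work. The solvable Skolem class of \cite{DG} is contained in Maslov's class $\overline{\mathrm K}$, whose finite model property and complexity were settled in \cite{FKM} and reproved more simply in \cite{Fiuk}. These classes admit an atom over one distinguished tuple of universal variables without admitting atoms over its subtuples, which a graph cannot express. Conversely, knot-free patterns may have arbitrarily many direct pairs. By Proposition~\ref{prop:star}, adding equality to $\overline{\mathrm K}$ destroys decidability even if no atom contains two universal variables.

Two questions remain open. First, our classification without equality covers only the prefixes in $\exists^*\forall^*\exists^*$. For longer prefixes it would have to account for $\overline{\mathrm K}$ and for universal variables adjacent to earlier dependent ones. Second, Theorem~\ref{thm:main} gives only an upper bound on the complexity of an individual admissible pattern. It would be interesting to read the exact complexity off the elimination forest, extending the hierarchy found for SF in \cite{Voigt17a}.

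\end{document}
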